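# Optimal competitive ratio for online flow shops and acyclic job shops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preemptive shop scheduling on $m$ machines when the scheduler sees only the machine that each job currently needs. Processing times and the remainder of each route are unknown. We give a randomized policy whose expected makespan is $O(\sqrt{\log m})$ times the optimum in every acyclic job shop, and in particular in every flow shop. We also show that no policy achieves a smaller order, even in flow shops. The best previous guarantee was $O(\log m/\log\log m)$. The order $\sqrt{\log m}$ remains optimal when jobs may revisit machines, provided that routes are limited to $2^{\sqrt{\log m}}$ operations.

*Keywords:* job shop, flow shop, nonclairvoyant scheduling, competitive ratio, random delays.

## 1. Introduction

A job shop is made up of $m$ machines and a set of jobs. Each job is a chain of operations, and each operation needs a given amount of work from a given machine. The shop is *acyclic* if no job uses a machine twice. It is a *flow shop* if all jobs pass through the machines in the same order. Such models describe production lines, programs that move between the devices of a computer, and messages forwarded along paths in a network.

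We are interested in *online* policies, which learn the length of an operation, and the machine needed next, only when the operation ends. The objective is the makespan, the time at which the last job finishes. Two questions arise: (a) how much does this lack of information cost, as a function of $m$, and (b) how much of the cost can randomization recover?

Suppose that many jobs wait at the first machine of a flow shop. A scheduler that knows the data can stagger them so that all machines work in parallel. An online scheduler may instead spend its effort on operations that turn out to be long, so that the jobs move from machine to machine as one crowd. It can lose a factor of order $m$ in this way. Independent random delays break up crowds and reduce the loss to $O(\log m/\log\log m)$ [1]. This factor is the size of the largest crowd that forms by chance somewhere among $m$ machines.

Our main result is that the optimal ratio for flow shops and acyclic job shops is
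$$\Theta(\sqrt{\log m}).$$
There is no restriction on the number of jobs or on the lengths of the operations. The lower bound construction also shows that the optimal deterministic ratio is $\Theta(m)$.

The upper bound has two ingredients. The first is that the largest crowd need not be accommodated. A crowd of size of order $h$ stops a job with probability $2^{-\Omega(h)}$. If the job has $h$ fresh attempts to spare, it exhausts them with probability $2^{-\Omega(h^2)}$, so $h=\sqrt{\log m}$ suffices. This argument alone handles short routes, but on a long route a job meets many crowds.

The second ingredient is a way to follow an ideal, infeasible timetable with bounded lag. A job that falls behind catches up through randomized attempts on the time scale of its lag. Lagging jobs are so rare that their very short operations never obstruct one another, which keeps losses from accumulating across time scales.

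### 1.1. Organization

Section 2 sets up the model and treats short routes. Section 3 reviews earlier work, and Section 4 states the tools that we use. Section 5 describes the policy, proves its optimality and analyzes it. Section 6 lists what remains open. Two technical proofs are in the appendices.

**Notation.** Logarithms are to base 2, and $m\ge2$. Powers of two may have negative exponents. Throughout, $h$ is the least power of two with $h^2\ge\log m$. The length of an interval $I$ is $|I|$. Implied constants are absolute, and none is optimized.

## 2. Shop model

### 2.1. Processing dynamics

All jobs are present at time 0. Each operation has a machine and a positive integer length. The *current* operation of a job is its first unfinished one. At each instant, a machine divides at most one unit of capacity among the current operations assigned to it. Preemption is free.

We write OPT for the least possible makespan. Sharing capacity does not change OPT, since between two consecutive completions the shares can be served one after another.

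### 2.2. Information model

An online policy knows $m$, sees the machine of every current operation, and observes completions. It may be randomized, and the instance is fixed independently of its random choices. It is *$c$-competitive* on a class of instances if its expected makespan is at most $c\cdot\mathrm{OPT}$ on each of them.

### 2.3. Useful quantities

The *congestion* $C$ is the largest total length of the operations on one machine. The *dilation* $D$ is the largest total length of one job. Clearly $\mathrm{OPT}\ge\max(C,D)$. A policy that never idles needlessly finishes by time $mC$, so it is $m$-competitive.

Call an instance with real lengths *normalized* if $C,D\le1$. The usual doubling argument [17] lets us work with such instances.

**Lemma 2.1.** *Consider a class of instances closed under rescaling and under removal of completed work. Suppose that an online procedure finishes each normalized instance by time $T$ with probability at least $3/4$. Then some online policy has expected makespan at most $6T\max(C,D)$.*

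*Proof.* For $k=0,1,\dots$, run the procedure on the remaining work for time $2^kT$, using $2^k$ as the unit of length. Let $k_0$ be least with $2^{k_0}\ge\max(C,D)$. Stage $k_0+i$ is reached with probability at most $4^{-i}$. The expected time is therefore at most $3\cdot2^{k_0}T$. ∎

### 2.4. Motivating example: short routes

The next result shows where the square root comes from. It does not require acyclicity.

**Proposition 2.2.** *For job shops with at most $\mu$ operations per job, some online policy has expected makespan $O\big((\sqrt{\log m}+\log\mu)(C+D)\big)$.*

*Proof.* Take a normalized instance and put $Q=6h+\lceil\log\mu\rceil$. Slow time down by the factor $Q$, so that each machine can run $Q$ jobs at unit speed.

Use $2h$ rounds of length $2/h$. In each round, every job waits for an independent time uniform on $[0,1/h]$, and then runs for time $1/h$. It is *stopped* for the rest of the round if, on starting at a machine, it finds $Q$ jobs running there.

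Condition on the earlier rounds and on the delay of job $j$. If nobody were stopped, the number of other jobs at a given machine at a given time would be a sum of independent indicators with mean at most $h$. By the Chernoff bound (Theorem 4.1), job $j$ is stopped with probability at most $\mu2^{-Q}\le2^{-6h}$.

A job that remains unfinished was stopped at least $h$ times. This has probability at most $4^h2^{-6h^2}\le m^{-4}$. The total work is at most $m$, so the remaining work is at most 1 with probability at least $7/8$. Finish it without idling, and apply Lemma 2.1 with $T=4Q+1$. ∎

In a flow shop $\mu=m$, and the proposition gives only $O(\log m)$.

## 3. Related works

Random delays go back to the work of Leighton, Maggs and Rao [9] on packet routing, which is the acyclic job shop with unit lengths. Shmoys, Stein and Wein [16] and Goldberg et al. [4] developed the method for general lengths. For preemptive job shops, Bansal, Kimbrel and Sviridenko [1] obtained the ratio $O(\log m/\log\log m)$. Their random-delay scheme can be run online, and it gives the best earlier online guarantee that we know. We use its device of slowing down the common clock in a preliminary stage.

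Much smaller offline ratios are known for acyclic shops. Feige and Scheideler [3] gave preemptive schedules within a doubly logarithmic factor of $C+D$. Their construction needs the whole instance in advance.

Competitive analysis with unknown processing times was developed by Motwani, Phillips and Torng [10] and by Shmoys, Wein and Williamson [17]; see also Sgall's survey [15]. For the two-machine job shop, Kimbrel and Saia [8] gave a randomized $3/2$-competitive policy. We know of no earlier lower bound for randomized policies that tends to infinity with $m$.

The closest techniques are those of Rabani and Tardos [12] and Ostrovsky and Rabani [11] for distributed routing of unit packets. They use a hierarchy of time scales and separate capacity on which delayed packets catch up. We borrow both ideas. Our policy must also handle unknown and widely varying lengths, within a total loss of $\sqrt{\log m}$. Cutting operations into doubling slices, with priority to small slices, is the classical multilevel feedback rule.

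## 4. Background

The upper bound uses two probability inequalities.

**Theorem 4.1 (Chernoff bound).** *Let $Z$ be a sum of independent random variables in $[0,b]$, with $\mathbb EZ\le\nu$. Then $\mathbb P(Z\ge z)\le(e\nu/z)^{z/b}$ for $z>0$. In particular, $\mathbb P(Z\ge z)\le2^{-z/b}$ for $z\ge6\nu$.*

In a product space, events *occur disjointly* at a point if they are forced by its values on pairwise disjoint sets of coordinates.

**Theorem 4.2 (Reimer [13]).** *In a finite product probability space, events $E_1,\dots,E_k$ occur disjointly with probability at most $\prod_i\mathbb P(E_i)$.*

The lower bound needs an estimate of OPT, for which we use two further results. The first is the recently proved Komlós conjecture.

**Theorem 4.3 (Guo, Fang and Lu [5]; see also [7]).** *If $v_1,\dots,v_n\in\mathbb R^d$ have Euclidean norm at most 1, there are signs $\chi_i\in\{-1,1\}$ with $\|\sum_i\chi_iv_i\|_\infty\le36$.*

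**Theorem 4.4 (Horn [6]).** *Tasks with prescribed time intervals can be scheduled preemptively on one machine of speed $v$ if, for every interval $I$, the tasks whose intervals lie in $I$ have total length at most $v|I|$.*

Appendix B derives the following estimate from them. It is used only in Section 5.2.

**Lemma 4.5.** *Acyclic instances satisfy $\mathrm{OPT}=O(C+D)$.*

## 5. Main result: an online policy and its makespan

### 5.1. A policy for acyclic shops

We describe a procedure for normalized instances. We may assume that $m$, and hence $h$, exceeds a large constant, since otherwise a nonidling policy will do. Put
$$B=2^h,\qquad M=B^h\ge m,\qquad A_\ell=B^{-\ell}/h,\qquad L=2h,\qquad\delta=A_L=\frac1{hM^2},$$
and let $G=10^4$ and $H=100Gh$. We often use that $B$ exceeds every fixed power of $h$.

**Removing small jobs.** Give each job an independent time $U$, uniform on $[0,1]$, and run it at speed $h^{-2}$ during $[U,U+1]$ on a virtual clock. Let $N_i(u)$ count the jobs running on machine $i$ at virtual time $u$. Spend real time at rate $1+h^{-2}\max_iN_i(u)$ per unit of virtual time. This is feasible and online.

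Each $N_i(u)$ is a sum of independent indicators with mean at most $h^2$. Hence
$$\mathbb E\max_iN_i(u)\le\log\sum_i\mathbb E2^{N_i(u)}\le\log m+h^2\log e\le3h^2.$$
The stage has expected length at most 8, so it ends by time 80 with probability at least $0.9$. Only jobs longer than $h^{-2}$ survive, and there are at most $mh^2\le M^2$ of them. From now on we fix the remaining instance and restart the clock.

**Slices.** Serve each operation in *slices* of sizes $\delta,2\delta,4\delta,\dots$ until it ends. The last slice is padded with idle service to its full size. Write $|x|$ for the size of slice $x$.

An operation of length $p$ receives slices of total size at most $2p+\delta$. Thus every job and every machine has total size at most 3, and there are at most $3h^2$ distinct sizes. Acyclicity gives the following property:

> Each job has at most one slice of each size on a given machine. Its slices there of size at most $s$ therefore total less than $2s$. (1)

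**Lanes.** Take $5H$ real time units as the new unit of time, and divide each machine into five *lanes* of speed $H$. There is one *direct* lane, three *near* lanes numbered $0,1,2$, and one *far* lane. Each lane preemptively serves a smallest slice currently submitted to it. Work done on a slice is retained if the slice is withdrawn.

**The timetable.** Each job $j$ independently draws $\theta_j$ uniformly from $\delta\mathbb Z\cap[0,1)$. For a slice $x$ of job $j$, let $\sigma(x)$ be the total size of the earlier slices of $j$. Its *planned time* is
$$\pi(x)=\theta_j+18\sigma(x)\in\delta\mathbb Z\cap[0,55),$$
and its *planned interval* is $[\pi(x),\pi(x)+18|x|]$. If $x$ is the first unfinished slice of a job at time $t$, the job has *lag* $\lambda(t)=t-\pi(x)$.

**Moves.** Each job has a *level* $\ell\in\{0,\dots,L\}$, initially $L$. *Round* $(\ell,r)$ is the interval $[4rA_\ell,4(r+1)A_\ell)$, for $r=0,1,\dots$. For every round, job $j$ has an independent delay $\xi_{j\ell r}$, uniform on $[0,A_\ell)$.

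An unfinished job repeatedly updates its level and then makes one *move*. Let $x$ be its first unfinished slice.

- *Level update.* If $\lambda\le0$, wait until $\pi(x)$ and set $\ell=L$. Otherwise replace $\ell$ by the largest $\ell'\in\{0,\dots,\ell\}$ with $\lambda\le64hA_{\ell'}$. If there is none, the job gives up. Write $A=A_\ell$ for the new level.
- *Direct move, if $|x|\ge A$.* Submit $x$ to the direct lane and wait until it is finished.
- *Round move, if $|x|<A$.* Let $(\ell,r)$ be the next round of level $\ell$ to start, and let $g=\lfloor\sigma(x)/A\rfloor$. Take successive slices $y$, beginning with $x$, as long as $|y|<A$ and $\sigma(y)<(g+2)A$. Submit $y$ during the *window* of length $|y|$ that starts at
$$4rA+\xi_{j\ell r}+\sigma(y)-gA.\tag{2}$$
Use near lane $\ell\bmod3$ if $|y|\ge A_{\ell+2}$, and the far lane otherwise. If $y$ is unfinished at the end of its window, it *fails*: it is withdrawn, and the job submits nothing more in this round. The move ends when the round ends.

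These rules use only the current slice and the past, so they are online. Our policy is this procedure combined with the doubling of Lemma 2.1.

**Theorem 5.1.** *On every acyclic instance, the policy has expected makespan $O\big((C+D)\sqrt{\log m}\big)$.*

### 5.2. Optimality of the policy

**Theorem 5.2.** *For every randomized online policy, there is a flow shop on $m$ machines on which its expected makespan is $\Omega\big((C+D)\sqrt{\log m}\big)$. For every deterministic policy, there is one on which its makespan is $\Omega\big((C+D)m\big)$.*

*Proof.* A *block* has machines $1,\dots,k$ and $k+1$ jobs that visit them in order. Independently for each machine $i$, choose $(q_{1i},\dots,q_{k+1,i})$ uniformly among the $\binom{2k}{k}$ nonnegative integer vectors with sum $k$. Job $j$ has length $1+e_{ji}$ on machine $i$, where
$$e_{ji}=\min\Big(q_{ji},\ k-\sum_{i'<i}e_{ji'}\Big).$$
Then $C\le2k+1$ and $D\le2k$. Take independent blocks on disjoint machines, and fix a deterministic policy.

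We generate the instance while the policy runs. Give each machine an independent deck of $k$ "continue" cards and $k+1$ "stop" cards, uniformly ordered subject to ending with a stop. A job is *spent* once it has drawn $k$ continue cards in total.

Whenever a job that is not spent completes a unit of work, it draws a card from its machine's deck, with ties broken by job index. A continue card extends the operation by one unit, and a stop card ends it. When a spent job completes a unit, its operation ends without a draw. After the run, the jobs that have not drawn a stop from a given deck draw from it in index order until each has one.

Let $q_{ji}$ count the continue cards that $j$ drew from deck $i$. The lengths produced are those prescribed by $q$. Moreover, $q$ determines the instance, hence the run, and hence all the decks. The map from decks to arrays $q$ is thus an injection between finite sets of equal size. So $q$ has the required distribution.

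Call a block *slow* if each of its decks starts with its $k$ continue cards. Blocks are slow independently, each with probability at least $4^{-k^2}$.

In a slow block, let $t_i$ be the time at which the $k$th card of deck $i$ is drawn. This happens before the block is finished: there are only $k^2$ continue cards, so some job is never spent and must draw a stop from every deck. A job that draws from deck $i+1$ during the run left machine $i$ on a stop card, and hence no earlier than $t_i$. Each draw requires a separate unit of work. Therefore $t_1\ge k$ and $t_{i+1}\ge t_i+k$, and the makespan is at least $k^2$.

For large $m$, let $k=\lfloor\sqrt{(\log m)/3}\rfloor$ and use $4^{k^2}$ blocks. They fit on $m$ machines, and one of them is slow with probability at least $1-1/e$. Averaging over the random choices of a policy, we find a fixed instance with expected makespan at least $k^2/2$. For a deterministic policy, use one slow block with $k=m$.

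Finally, let $n$ be the number of jobs. To obtain a flow shop, give each job an operation of length $1/(mn)$ on every machine outside its block. These operations draw no cards, do not affect the argument, and add at most 1 to $C$ and to $D$. Rescaling makes all lengths integers. ∎

**Corollary 5.3.** *For flow shops, and for acyclic job shops, the optimal competitive ratio is $\Theta(\sqrt{\log m})$ for randomized policies and $\Theta(m)$ for deterministic policies. The randomized ratio is also $\Theta(\sqrt{\log m})$ for arbitrary job shops with at most $2^{\sqrt{\log m}}$ operations per job.*

*Proof.* The upper bounds are Theorem 5.1, Proposition 2.2 and the bound for nonidling policies. The lower bounds follow from Theorem 5.2 and Lemma 4.5. For the last assertion, omit the final padding in Theorem 5.2, so that each job has $k\le\sqrt{\log m}$ operations. ∎

### 5.3. Proof of Theorem 5.1

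Part 1 defines four likely events in terms of the variables $\theta$ and $\xi$, without reference to the course of the procedure. The rest of the argument is deterministic. Part 2 controls the direct and near lanes. Part 3 controls the lags, and Part 4 uses this to rule out failures in the far lanes.

Call a slice $y$ *eligible* for round $(\ell,r)$ if
$$|y|<A_\ell\qquad\text{and}\qquad|\pi(y)-4rA_\ell|\le100hA_\ell.$$
In (2), $g$ is either $\lfloor\sigma(y)/A\rfloor$ or one less. So we can speak of the *two windows* of an eligible slice in a round, whether or not it is submitted. Both lie inside the round.

The rules give three facts directly.

- **(F1)** A slice $x$ enters the direct lane at a time in $[\pi(x),\pi(x)+64h|x|]$.
- **(F2)** A round move at level $\ell$ lasts at most $8A_\ell$, submits only eligible slices, and completes slices of total size less than $3A_\ell$. If it has no failure and the job remains unfinished, it either completes total size at least $A_\ell$ or stops at a slice of size at least $A_\ell$.
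- **(F3)** A move at level $\ell<L$ starts with lag in $(0,64hA_\ell]$, immediately after a move at a level $\ge\ell$.

#### Part 1. Four likely events

The first event bounds all loads in the timetable.

> $\mathcal E_1$: For every machine, every $s>0$ and every interval $I$, the slices on that machine of size at most $s$ with planned time in $I$ have total size at most $20|I|+16h^2s$.

For a slice $x$ and a power of two $a\ge|x|$, let $\Lambda(x,a)$ be the total size of the slices $y$ on its machine with
$$|y|\le|x|\qquad\text{and}\qquad|\pi(y)-\pi(x)|\le200ha.$$
Let $\Lambda'(x,a)$ be the part contributed by slices with $|y|>|x|/h$.

Call $x$ *crowded* if $\Lambda'(x,a)\ge Gha$ for some such $a\le h|x|$. For $k\ge1$, call $x$ *$k$-bad* if it is crowded and $|x|\ge A_k/h$. No slice is $0$-bad. Every $k$-bad slice is also $(k+1)$-bad.

Round $(\ell,r)$ is *unlucky* for job $j$ if $j$ has an eligible slice $y$, with a window $J$, such that:

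- $|y|\ge A_{\ell+2}$ and $\Lambda(y,A_\ell)\le2GhA_\ell$;
- the eligible slices of other jobs on the same machine that have size at most $|y|$ and a window meeting $J$ total at least $50Gh|y|$.

> $\mathcal E_2$: For every job and level, any $B$ consecutive rounds include at most $h$ unlucky ones.

A slice $y$ is *$\ell$-exposed* if its job has an $(\ell+1)$-bad slice whose planned interval comes within $400hA_\ell$ of $\pi(y)$. It is a *candidate* for round $(\ell,r)$ if it is eligible, $\ell$-exposed and smaller than $A_{\ell+2}$. We will show that only candidates use the far lanes.

> $\mathcal E_3$: For every machine and every round $(\ell,r)$, the candidates on that machine have total size at most $B^{-1/2}A_\ell$.

> $\mathcal E_4$: For every machine, slice size $s$ and interval $J$ of length $s$, consider the slices on that machine of size at most $s$ that have a window meeting $J$ in some round for which they are candidates. Their total size is less than $Hs$.

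**Lemma 5.4.** *The events $\mathcal E_1,\dots,\mathcal E_4$ all hold with probability at least $1-4/M$.*

The proof is in Appendix A. For the rest of this section, assume that they hold.

#### Part 2. The direct and near lanes

**Lemma 5.5.** *Let $x$ be a slice that is not $k$-bad.*

*(a) If $|x|<A_k$, then $\Lambda(x,A_k)\le2GhA_k$.*

*(b) A direct move on $x$, at any level, lasts at most $\max(|x|,A_k)$.*

*Proof.* If $k=0$, both claims hold because a machine has total size at most 3, while $hA_0=1$ and $3/H\le A_0$. So let $k\ge1$.

For any slice of size $s$ and any power of two $a\ge s$, event $\mathcal E_1$ gives
$$\Lambda\le8000ha+16h^2s,\qquad\Lambda-\Lambda'\le8000ha+16hs\le Gha.$$
Consequently,
$$\Lambda(x,a)\le2Gha\quad\text{if $x$ is not crowded or $a\ge h|x|$.}\tag{3}$$
This proves (a).

Next we show that every direct move, on a slice of size $s$, lasts at most $hs$. Otherwise choose a counterexample, submitted at time $t$, with $t+hs$ least. Throughout $[t,t+hs]$ its lane serves slices of size at most $s$. By minimality, none of these was submitted before $t-hs$. By (F1), their planned times lie in $[t-65hs,t+hs]$. By $\mathcal E_1$, they total at most $1320hs+16h^2s<Hhs$, a contradiction.

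This proves (b) when $|x|<A_k/h$. In the remaining case $x$ is not crowded. Put $s=|x|$, and let $t$ be its submission time. By the preceding paragraph and (F1), the slices of size at most $s$ served in its lane during $[t,t+s]$ are all counted in $\Lambda(x,s)$. By (3) they total less than $Hs$, so $x$ finishes by time $t+s$. ∎

**Lemma 5.6.** *Suppose that round $(\ell,r)$ is not unlucky for job $j$. If $j$ submits a slice $y$ to a near lane in this round, and $y$ is not $\ell$-bad, then $y$ does not fail.*

*Proof.* Put $s=|y|\ge A_{\ell+2}$, and let $J$ be its window. Failure requires the lane to do work $Hs$ during $J$ on slices of size at most $s$.

Other jobs at level $\ell$ supply less than $50Ghs$, by Lemma 5.5(a) and the definition of an unlucky round. Levels $\ell-3,\ell-6,\dots$ submit only larger slices to this lane. Levels $\ell+3,\ell+6,\dots$ submit slices smaller than $A_{\ell+3}\le s/B$, planned within $104hA_{\ell+3}$ of $J$. By $\mathcal E_1$, these total at most
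$$20(s+208hs/B)+16h^2s/B\le21s.$$
Including $y$ itself, the available work is at most $(50Gh+22)s<Hs$. ∎

#### Part 3. The lags

A move is *$k$-clean* if it submits no $k$-bad slice and has no failure in a far lane. A *run* is a sequence of consecutive moves of one job at one level.

**Lemma 5.7.** *Suppose that a run of $k$-clean moves at level $k<L$ occupies $[t_1,t_2]$, and that the job is unfinished at $t_2$. Then*
$$\lambda(t_2)\le\lambda(t_1)+32hA_k-\tfrac12(t_2-t_1).$$

*Proof.* Put $A=A_k$ and $T=t_2-t_1$. Let $\Delta$ be the total size of the slices completed, and let $u$ be the number of unlucky rounds used.

A direct move lasts at most the size of its slice, by Lemma 5.5(b). A round move lasts at most $8A$. If its round is not unlucky, it has no failure, by Lemma 5.6. By (F2), it then completes total size at least $A$, or is followed by a direct move on a slice of size at least $A$, or ends the run. Hence
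$$T\le9\Delta+8A(u+1).$$
Event $\mathcal E_2$ gives $u\le h\big(1+T/(4AB)\big)$. Therefore
$$\lambda(t_2)-\lambda(t_1)=T-18\Delta\le-T+16A(u+1)\le32hA-T/2.\qquad∎$$

For a move at a level $\ge k$, its *$k$-history* is the longest sequence of consecutive moves of its job, all at levels $\ge k$, that ends with it.

**Lemma 5.8.** *Let $k<L$. Suppose that a move at a level $\ge k$ ends at time $t$ with the job unfinished. If all moves of its $k$-history that end after $t-64hA_k$ are $k$-clean, then $\lambda(t)\le64hA_k$.*

*Proof.* A $k$-clean move at a level $>k$ starts with lag at most $64hA_{k+1}\le A_k$. By (F2) and Lemma 5.5(b), it raises the lag by at most $A_k$. So it ends with lag at most $2A_k$, and we may assume that the given move is at level $k$.

Take the longest run at level $k$ that ends at $t$ and whose moves all end after $t-64hA_k$. Let it start at $t_1$.

If $t_1\le t-64hA_k$, then Lemma 5.7 gives $\lambda(t)\le\lambda(t_1)\le64hA_k$. Otherwise, by (F3), the move ending at $t_1$ is at a level $>k$, and it is $k$-clean. Then $\lambda(t_1)\le2A_k$, and Lemma 5.7 gives $\lambda(t)\le34hA_k$. ∎

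The next lemma traces every use of a far lane back to a crowd in the timetable.

**Lemma 5.9.** *Suppose that no failure has occurred in a far lane up to time $t$. Then every slice submitted to a far lane by a move starting at $t$ is a candidate for its round.*

*Proof.* Let $y$ be such a slice, let $\ell$ be the level of the move, and put $A=A_\ell$. Since $\delta\le|y|<A_{\ell+2}$, we have $\ell+1<L$. By (F2), we need only show that $y$ is $\ell$-exposed.

Consider the $\ell$-history of the move ending at $t$. We claim that one of its moves ending after $t-201hA$ submits an $(\ell+1)$-bad slice. Suppose not. All these moves are then both $\ell$-clean and $(\ell+1)$-clean.

Take the longest run at level $\ell$, possibly empty, that ends at $t$ and whose moves all end after $t-200hA$. Let it start at $t_1$. If $t_1\le t-200hA$, Lemma 5.7 gives
$$\lambda(t)\le(64+32-100)hA<0,$$
contrary to (F3). Otherwise the move ending at $t_1$ is at a level $\ge\ell+1$. Lemma 5.8 with $k=\ell+1$ gives $\lambda(t_1)\le64hA_{\ell+1}$. The job therefore cannot pass to level $\ell$ at $t_1$. This contradiction proves the claim.

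Let $z$ be the bad slice, and let its move end at $t'>t-201hA$. The next move is at a level $\ge\ell$. So the first unfinished slice $x'$ at time $t'$ satisfies
$$\pi(x')\ge t'-64hA\ge t-265hA.$$
If the move was direct, the planned interval of $z$ ends at $\pi(x')$. If it was a round move, then $\pi(z)\ge\pi(x')-54A$ by (F2). In both cases $\pi(z)\le\pi(y)\le t+36A$. The planned interval of $z$ thus comes within $400hA$ of $\pi(y)$. ∎

#### Part 4. Conclusion

Suppose that some slice fails in a far lane. Take the first such failure, with size $s$ and window $J$. The lane did work $Hs$ during $J$ on slices of size at most $s$. These were submitted by moves that started before the failure, so they are candidates by Lemma 5.9. This contradicts $\mathcal E_4$.

All moves are therefore $0$-clean. By Lemma 5.8 with $k=0$, no job gives up. Every move starts by time $55+64hA_0=119$. A round move lasts at most $8A_0\le1$, and a direct move lasts at most $3/H\le1$. So all jobs finish by time 120.

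In real time, and including the preliminary stage, the procedure finishes by time $80+600H=O(\sqrt{\log m})$ with probability at least $0.9-4/M\ge3/4$. Lemma 2.1 completes the proof of Theorem 5.1. ∎

## 6. Discussion

Without knowledge of future operations, the makespan of a flow shop or an acyclic job shop can be kept within a factor of order $\sqrt{\log m}$ of the optimum, and no closer. The exponent has the same origin in both bounds: holding up a job by a factor $k$ requires a coincidence of probability $2^{-\Theta(k^2)}$. The lower bound applies to fully centralized policies. In contrast, the main stage of our policy needs only a common clock, private random choices by the jobs, and a priority rule at each machine.

We have not determined the ratio for job shops that have both repeated visits and very long routes. It lies between orders $\sqrt{\log m}$ and $\log m/\log\log m$. Without (1), a few jobs can keep a machine busy with many tiny slices, and our bounds for the lanes fail. We expect the square root to remain the right order. It would also be useful to find a policy of the same order with moderate constants.

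## Appendix A. Proof of Lemma 5.4

Only rounds that start by time 155 have eligible slices. There are $O(h^2M^2)$ such rounds over all levels. For a slice $x$ and an interval $I$, we have $\mathbb P(\pi(x)\in I)\le|I|+\delta$. Each use of Theorem 4.1 below has one summand per job, bounded by (1).

**The event $\mathcal E_1$.** It suffices to consider slice sizes $s$ and closed intervals with endpoints in $\delta\mathbb Z\cap[0,55]$. Including the choice of machine, there are at most $M^6$ cases. In each, the mean is at most $3(|I|+\delta)$, so the bound fails with probability at most $2^{-8h^2}=M^{-8}$. Thus $\mathbb P(\mathcal E_1^c)\le1/M$.

**The event $\mathcal E_2$.** Condition on $\theta$. Fix a job $j$ and a round $(\ell,r)$, and put $A=A_\ell$. Fix also $\xi_{j\ell r}$, and take a slice $y$ of size $s$ with window $J$ that meets the first condition in the definition of an unlucky round.

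The eligible slices of size at most $s$ on its machine total at most $\Lambda(y,A)\le2GhA$. Each one belonging to another job has a window meeting $J$ with probability at most $4s/A$. The relevant sum has mean at most $8Ghs$, so it reaches $50Ghs$ with probability at most $2^{-25Gh}$.

There are $O(hB^2)$ choices of $y$ and $J$. The round is therefore unlucky with probability at most $B^{-10}$. Given $\theta$, different rounds are unlucky independently. Hence $B$ given rounds include $h$ unlucky ones with probability at most $B^hB^{-10h}=M^{-9}$. A union bound over at most $M^5$ choices of job and first round gives $\mathbb P(\mathcal E_2^c)\le1/M$.

**The event $\mathcal E_3$.** We first show that, for any slice $z$ of job $j$,
$$\mathbb P(z\text{ is crowded}\mid\theta_j)\le B^{-10}.\tag{4}$$
For a fixed $a$, the other jobs contribute to $\Lambda'(z,a)$ a sum of mean at most $3(400ha+\delta)\le1203ha$. Crowding requires this sum to be at least $Gha-2|z|\ge9000ha$. That has probability at most $2^{-4500h}$. Summing over the $1+\log h$ values of $a$ proves (4).

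We now count disjoint witnesses, in the spirit of Beck [2]. Fix a machine, a round $(\ell,r)$ and a size $s<A_{\ell+2}$, and put $A=A_\ell$. The machine has at most $3/s$ slices of size $s$, all from different jobs. For each such slice $y$, let $E_y$ be the event that it is a candidate.

Let $Z(y)$ consist of the slices of its job that have size at least $A/(Bh)$ and whose planned intervals come within $400hA$ of $\pi(y)$. This set does not depend on $\theta$, and it has $O(h^2B)$ elements. The event $E_y$ says that $y$ is eligible and some $z\in Z(y)$ is crowded. Eligibility depends only on the delay $\theta_j$ of the job of $y$, and has probability $O(hA)$. So (4) gives
$$\sum_y\mathbb P(E_y)\le B^{-8}A/s.\tag{5}$$

When $E_y$ occurs, choose a crowded $z\in Z(y)$. Let $S_y$ be the set of jobs having a slice $z'$ on the machine of $z$ with
$$|z|/h<|z'|\le|z|,\qquad|\pi(z')-\pi(z)|\le200h^2|z|.$$
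This set contains the job of $y$. The values of $\theta$ on $S_y$ force $E_y$, because other jobs can only add to $\Lambda'$. On $\mathcal E_1$ we have $|S_y|=O(h^3)$.

On $\mathcal E_1$, a fixed job $j'$ also lies in few of these sets. Fix the size $b=|z|\ge A/(Bh)$. Then $\pi(z')$ lies within $O(hA+h^2b)$ of $4rA$. Since $|z'|>b/h$, job $j'$ has $O(h^3B)$ possible slices $z'$. For each of them, $\mathcal E_1$ allows $O(h^2)$ slices $z$, and $z$ determines $y$. Summing over $b$, job $j'$ lies in $O(h^7B)$ sets. Hence each $S_y$ meets at most $h^{11}B$ of the sets, counting itself.

Put $k=\lceil B^{-7/4}A/s\rceil\ge B^{1/4}$. If $\mathcal E_1$ holds and more than $kh^{11}B$ of the events $E_y$ occur, a greedy choice gives $k$ that occur disjointly. By Theorem 4.2 and (5), this has probability at most
$$\frac{(B^{-8}A/s)^k}{k!}\le(eB^{-6})^k\le M^{-9}.$$
Otherwise the candidates of size $s$ total at most $2h^{11}B^{-3/4}A$. The sum over all sizes is then at most $B^{-1/2}A$. There are at most $M^4$ choices of machine, round and size, so $\mathbb P(\mathcal E_1\setminus\mathcal E_3)\le1/M$.

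**The event $\mathcal E_4$.** Condition on a value of $\theta$ for which $\mathcal E_3$ holds. This fixes all candidates. It suffices to prove the bound with $J$ replaced by an interval $I$ of length $2s$ with endpoints in $s\mathbb Z$. There are at most $M^4$ relevant choices of machine, size and interval.

If $A_\ell\ge s$, then $I$ meets at most two rounds of level $\ell$. In each, a candidate of size at most $s$ has a window meeting $I$ with probability at most $6s/A_\ell$. If $A_\ell<s$, then $I$ meets at most $3s/A_\ell$ rounds of level $\ell$. In both cases, $\mathcal E_3$ shows that level $\ell$ contributes at most $12B^{-1/2}s$ to the mean.

The total mean is thus at most $24hB^{-1/2}s$. Each slice is counted only once, so different jobs contribute independent amounts of at most $2s$. By Theorem 4.1, the total reaches $Hs$ with probability at most
$$\big(24ehB^{-1/2}/H\big)^{H/2}\le B^{-H/4}\le M^{-9}.$$
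Thus $\mathbb P(\mathcal E_3\setminus\mathcal E_4)\le1/M$, and the lemma follows. ∎

## Appendix B. Proof of Lemma 4.5

We use hierarchical shifts as in [3, 9, 14], choosing them by Theorem 4.3. Round all lengths up to powers of two. Let $W=O(C+D)$ be a power of two that bounds the new congestion and dilation. Write $p$ for the length of an operation $o$.

**Groups.** For each $s\in\{1,2,4,\dots,W\}$, consider the maximal stretches of consecutive operations of a job that have length at most $s$. Cut each stretch into *$s$-groups*, closing a group as soon as its sum of $(p/s)^{5/4}$ reaches 1. Every group has sum at most 2. A job has at most
$$1+\#\{o:p>s\}+\sum_{o:\,p\le s}(p/s)^{5/4}$$
such groups. Multiplying by $s$ and summing over $s$ gives $O(W)$.

Lay out each job in order, starting each operation $o$ at a multiple $\tau^{2W}(o)$ of its length. After $o$, leave a gap of at least the sum of $s$ over all $s$-groups ending with $o$. This takes time $O(W)$.

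**Shifts.** For $s=W,W/2,\dots,1$, we shift each $s$-group by 0 or $s$, and call the resulting start times $\tau^s(o)$. Whatever the choices, the gaps keep the final intervals $[\tau^1(o),\tau^1(o)+p)$ of a job disjoint and in order. Each $\tau^s(o)$ is a multiple of $p$. For $s\ge p$, the final interval lies in $[\tau^s(o),\tau^s(o)+s)$.

For a machine $i$ and $p\le s$, define
$$F^s_{ip}=\frac ps\max_t\#\{o\text{ on }i\text{ of length }p:\ \tau^s(o)\in[t,t+s)\}.$$
Initially $\sum_pF^{2W}_{ip}\le1$.

To choose the shifts at scale $s$, use one coordinate for each triple $(i,p,J)$, where $J$ is a dyadic interval with $p\le|J|\le s$. Put $u=s/p$. The vector of an $s$-group has entry $u^{-3/4}$ in this coordinate if the group contains an operation on $i$ of length $p$ with $\tau^{2s}(o)\in J$. Its other entries are zero. By acyclicity, different operations of a group use different coordinates. The squared norm of the vector is therefore
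$$\sum_o(1+\log u)u^{-3/2}=O\Big(\sum_ou^{-5/4}\Big)=O(1).$$

Theorem 4.3 gives signs $\chi$ for the groups such that the signed count of operations in each coordinate is $O(u^{3/4})$ in absolute value. Shift each group by $s(1+\chi)/2$.

In the definition of $F^s_{ip}$ we may take $t$ to be a multiple of $p$. The new count in $[t,t+s)$ is half the old count in $[t-s,t+s)$, plus half the difference of the signed counts in $[t-s,t)$ and $[t,t+s)$. Each of these two intervals is a disjoint union of $O(1+\log u)$ of our dyadic intervals. Hence
$$F^s_{ip}\le F^{2s}_{ip}+O\big((1+\log u)u^{-1/4}\big).$$
Summing over scales gives $F^s_{ip}\le F^{2W}_{ip}+O\big((p/s)^{1/5}\big)$. It follows that $\sum_{p\le s}F^s_{ip}=O(1)$.

**The schedule.** Let $I$ be an interval with $1\le|I|\le W$, and let $s$ be the power of two with $|I|\le s<2|I|$. Operations whose final intervals lie in $I$ have $p\le s$, and their times $\tau^s$ lie in an interval of length $2s$. On each machine, their total length is at most $2s\sum_{p\le s}F^s_{ip}=O(|I|)$. The same bound is immediate for all other $I$.

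By Theorem 4.4, machines of constant speed can serve every operation within its final interval. Stretching time by that constant gives a schedule of length $O(W)$. ∎
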